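\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wtL}{\operatorname{wt}_{\mathrm L}}

\title{On the Nonexistence of Complete Coverings of\\
Lee Spheres: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete covering of a Lee sphere of radius $r$ in $\Z^n$ surrounds
the sphere by nonoverlapping translates so that no adjacent lattice
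point is left uncovered. Zhang and Zhou showed that there is no such
configuration if $n\ge8$ and $r^2+\lfloor25r/34\rfloor-3\ge2n$.

We give a short, self-contained proof of their theorem, valid in the
larger range $n,r\ge5$ and $r^2+r\ge2n$. It consists of one double
count and an elementary count of lines in an incidence structure. No
linear algebra, generating functions, or estimates for the sizes of
Lee shells are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A vector $x\in\Z^n$ has \emph{Lee weight} and \emph{support}
\[
 \wtL(x)=|x_1|+\cdots+|x_n|,
 \qquad
 \supp(x)=\{i:x_i\ne0\},
\]
and two vectors $x,y$ are at \emph{Lee distance} $\wtL(x-y)$. The
\emph{Lee shell} and the \emph{Lee sphere} of radius $r$ are,
respectively,
\[
 S^n(r)=\{x\in\Z^n:\wtL(x)=r\},
 \qquad
 B^n(r)=\{x\in\Z^n:\wtL(x)\le r\}.
\]
If the translates $B^n(r)+c$, $c\in C$, partition $\Z^n$, then $C$ is
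called a \emph{perfect $r$-error-correcting Lee code}.

Golomb and Welch \cite{GW} conjectured that such codes do not exist
for $n\ge3$ and $r\ge2$. For periodic codes, Post \cite{Post} excluded
radii above a linear function of $n$, and Lepist\"o \cite{Lepisto}
lowered the threshold to order $\sqrt n$. Horak and Kim \cite{HK}
extended both bounds to arbitrary codes and sharpened them by linear
programming. A proof of the whole conjecture is presented in a recent
preprint of Chen, Huang, and Luo \cite{CHL}.

Our subject is a local question: can even one sphere be surrounded?
\v{S}pacapan \cite{Spacapan} considered it in products of cycles, and
Zhang and Zhou \cite{ZZ} formulated it in $\Z^n$. We use the
shell-partition form of their definition.

\begin{definition}\label{def:covering}
A \emph{complete covering} of $B^n(r)$ is a set
$\Omega\subseteq S^n(2r+1)$ such that each vector of $S^n(r+1)$
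belongs to $B^n(r)+z$ for exactly one $z\in\Omega$. The elements of
$\Omega$ are its \emph{centers}.
\end{definition}

Let $C$ be a perfect code, translated so that $0\in C$. The codeword
covering a vector of $S^n(r+1)$ has weight at most $2r+1$ by the
triangle inequality, and at least $2r+1$ because its sphere avoids
$B^n(r)$. Hence $C\cap S^n(2r+1)$ is a complete covering. On the other
hand, $B^3(2)$ has a complete covering although it does not tile
\cite{ZZ}. The following result is therefore not a formal consequence
of the Golomb--Welch conjecture.

\begin{theorem}[Zhang and Zhou \cite{ZZ}]\label{thm:ZZ}
Suppose that $n\ge8$, $r\ge2$, and
\begin{equation}\label{eq:ZZ}
 r^2+\left\lfloor\frac{25r}{34}\right\rfloor-3\ge2n.
\end{equation}
Then $B^n(r)$ has no complete covering. In particular, $\Z^n$ contains
no perfect $r$-error-correcting Lee code.
\end{theorem}

We obtain it from a stronger statement.

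\begin{theorem}\label{thm:main}
If $n\ge5$, $r\ge5$, and $r^2+r\ge2n$, then $B^n(r)$ has no complete
covering.
\end{theorem}

The asymptotic companion of Theorem~\ref{thm:ZZ} in \cite{ZZ} follows
by the same method; see Remark~\ref{rem:asymptotic}.
Table~\ref{tab:comparison} lists what the available proofs require.

\begin{table}[H]
\caption{Comparison with the earlier proofs}
\label{tab:comparison}
\centering
\renewcommand{\arraystretch}{1.16}
\begin{tabularx}{\textwidth}{@{}p{0.22\textwidth}p{0.32\textwidth}X@{}}
\toprule
Source & Parameter condition & Tools\\
\midrule
Zhang--Zhou \cite{ZZ}
& $n\ge8$, $r^2+\lfloor25r/34\rfloor-3\ge2n$
& Matrix ranks, quantitative unimodality, shell recurrences, analytic
estimates; \cite{Spacapan} for $n\le r$\\
Chen--Huang--Luo \cite[Section~3.2]{CHL}, for tilings
& $n\ge3$, $r\ge4$, $r^2+r+4\ge2n$
& A weight function on four orbits, polynomial inequalities in three
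variables; earlier tiling theorems for $n\le r+2$\\
Theorem~\ref{thm:main}
& $n,r\ge5$, $r^2+r\ge2n$
& Counting points and lines\\
\bottomrule
\end{tabularx}
\end{table}

\begin{remark}\label{rem:credit}
The domination order, the incidence structure attached to a vector of
weight $r-1$, and the use of the symmetry $x\mapsto z-x$ come from
\cite{ZZ}. Lemma~\ref{lem:lines} is an easy consequence of the
edge-and-loop decomposition given there. For tilings, the identity
behind Lemma~\ref{lem:average} appears in \cite[Section~3.1]{CHL},
where it is derived with an invariant mean. Comparing the size of a
line with the number of lines through a point off it goes back to
de~Bruijn and Erd\H{o}s \cite{dBE}, and counting the lines that meet
one large line is familiar from the Stanton--Kalbfleisch bound
\cite{SK}. We also claim no novelty for the threshold $r^2+r$. The
weight function in \cite[Section~3.2]{CHL} is negative only on
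$S^n(r+1)$, so that argument can be adapted to complete coverings when
$n\ge r+3$.

The simplification comes from reversing the main inequality. In
\cite{ZZ}, the number of lines is bounded from below in every
incidence structure, and the sum of these bounds has to be estimated.
We bound the number of \emph{short} lines from above, and find a
single structure that has too many of them.
\end{remark}

Section~\ref{sec:prelim} sets up the incidence structure and the
double count. Section~\ref{sec:nonexistence} proves
Theorems~\ref{thm:main} and~\ref{thm:ZZ}, and
Section~\ref{sec:conclusion} comments on the limits of the method. No
result from the literature is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

From now on $r\ge2$, and $\Omega$ denotes a complete covering of
$B^n(r)$.

\subsection{Signed domination}

We say that $z$ \emph{dominates} $x$, written $x\preceq z$, if each
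$x_i$ lies in the closed interval with endpoints $0$ and $z_i$. This
is a partial order on $\Z^n$, and
\begin{equation}\label{eq:symmetry}
 x\preceq z
 \quad\Longleftrightarrow\quad
 \wtL(x)+\wtL(z-x)=\wtL(z)
 \quad\Longleftrightarrow\quad
 z-x\preceq z.
\end{equation}
If $\wtL(x)=r+1$ and $\wtL(z)=2r+1$, then $\wtL(z-x)\ge r$, with
equality precisely when $x\preceq z$. Definition~\ref{def:covering}
thus says:
\begin{equation}\label{eq:exact}
 \text{each vector of $S^n(r+1)$ is dominated by exactly one center.}
\end{equation}
Let $e_1,\ldots,e_n$ be the standard basis. For $a\in\Z^n$, put
\[
 \Omega(a)=\{z\in\Omega:a\preceq z\},
 \qquad
 V(a)=\bigl\{p\in\{\pm e_1,\ldots,\pm e_n\}:a\preceq a+p\bigr\}.
\]
The set $V(a)$ contains both of $\pm e_i$ if $a_i=0$, and only
$\sgn(a_i)e_i$ otherwise. Hence $|V(a)|=2n-|\supp(a)|$.

\subsection{Points and lines}

Fix $a\in S^n(r-1)$. The \emph{geometry at $a$} has the elements of
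$V(a)$ as \emph{points} and the elements of $\Omega(a)$ as
\emph{lines}, where $p$ lies on $z$ if $a+p\preceq z$. The points of a
line $z$ are therefore
\[
 \sgn(z_i)e_i,\qquad i\in\supp(z-a).
\]
No line contains two opposite points $p$ and $-p$. Since
$\wtL(z-a)=r+2$, a line has at most $\min\{n,r+2\}$ points. We call it
\emph{long} if it has $r+2$ points and \emph{short} otherwise. A line
$z$ is short exactly when some coordinate of $z-a$ has absolute value
at least two, that is, when $a+2p\preceq z$ for some point $p$.

\begin{lemma}\label{lem:lines}
In the geometry at any $a\in S^n(r-1)$,
\begin{enumerate}[label=\textup{(\roman*)}]
 \item two distinct points that are not opposite lie on exactly one
 common line;
 \item there are at most $|V(a)|$ short lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Two such points $p,q$ involve different coordinates. So $a+p+q$ has
weight $r+1$, and a center dominates it if and only if that center is
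a line through $p$ and $q$. Now (i) follows from \eqref{eq:exact}.
Likewise, for each point $p$ exactly one center dominates $a+2p$.
Every short line arises in this way, which gives (ii).
\end{proof}

\subsection{A double count}

The next lemma will supply a point that lies on few lines.

\begin{lemma}\label{lem:average}
Some $y\in S^n(r)$ satisfies $(r+1)\,|\Omega(y)|\le|V(y)|+r$.
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry}, a center dominates as many vectors of weight
$r$ as of weight $r+1$. Summing over the centers and using
\eqref{eq:exact}, we get
\[
 \sum_{y\in S^n(r)}|\Omega(y)|=|S^n(r+1)|.
\]
Next consider the pairs $(y,x)\in S^n(r)\times S^n(r+1)$ with
$x-y=\pm e_i$ for some $i$, and give such a pair the value
$|x_i|=|y_i|+1$. For fixed $x$ the values add up to $r+1$, and for
fixed $y$ they add up to $r+|V(y)|$. Therefore
\[
 \sum_{y\in S^n(r)}\bigl(|V(y)|+r\bigr)
 =(r+1)\,|S^n(r+1)|
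 =\sum_{y\in S^n(r)}(r+1)\,|\Omega(y)|,
\]
and the required inequality holds for at least one $y$.
\end{proof}

\section{Nonexistence of Complete Coverings}\label{sec:nonexistence}

We look for one vector $a$ at which Lemma~\ref{lem:lines}(ii) fails.
When $n\le r+1$, all lines are short, and we choose $a$ so that some
line has $n$ points. When $n\ge r+2$, we choose $a$ so that some point
lies on few lines, which forces all lines missing that point to be
short.

\subsection{A line with many points}

\begin{proposition}\label{prop:small}
If $5\le n\le r+1$, then $B^n(r)$ has no complete covering.
\end{proposition}

\begin{proof}
Some vector of $S^n(r+1)$ has all its coordinates positive, and so
does the center $z$ that dominates it. After permuting coordinates, we
may assume that $z_1,z_2$ are the two smallest coordinates of $z$.
Then
\[
 z_1+z_2\le\frac{2(2r+1)}n<4+\frac{4(r+1-n)}n\le r+5-n.
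\]
Hence $(0,0,z_3-1,\ldots,z_n-1)$ has weight at least
$(2r+1)-(r+4-n)-(n-2)=r-1$, and it dominates some $a\in S^n(r-1)$.

In the geometry at $a$, the line $z$ has the points $e_1,\ldots,e_n$.
The remaining points are the $-e_i$ with $a_i=0$. Their number $m$
satisfies $2\le m\le n-1$, because $a_1=a_2=0$ and $a\ne0$. Such a
point $-e_i$ is joined to the $n-1$ points $e_h$, $h\ne i$, by $n-1$
different lines, since a line other than $z$ meets $z$ at most once.
Any two points share at most one line, so $j$ points off $z$ give
\begin{equation}\label{eq:union}
 |\Omega(a)\setminus\{z\}|\ge j(n-1)-\binom j2
 \qquad(1\le j\le m).
\end{equation}
All lines are short because $n<r+2$. Thus $|\Omega(a)|\le n+m$ by
Lemma~\ref{lem:lines}(ii). Taking $j=2$ in \eqref{eq:union} gives
$2n-2\le n+m$, so $m\ge3$. We may then take $j=3$ and obtain
$3n-5\le n+m\le2n-1$, contrary to $n\ge5$.
\end{proof}

\subsection{A point on few lines}

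\begin{proposition}\label{prop:large}
If $r\ge5$ and $r+2\le n\le r(r+1)/2$, then $B^n(r)$ has no complete
covering.
\end{proposition}

\begin{proof}
Take $y$ from Lemma~\ref{lem:average}, and write $y=a+u$ with
$a\in S^n(r-1)$ and $u\in V(a)$. We work in the geometry at $a$, in
which the lines through $u$ are the elements of $\Omega(y)$. Put
\[
 t=|\Omega(y)|-1,
 \qquad
 W=V(a)\setminus\{u,-u\}=V(y)\setminus\{u\},
 \qquad
 w=|W|.
\]
Here $w=2n-|\supp(y)|-1$ and $1\le|\supp(y)|\le r$. The bounds on $n$
and the choice of $y$ give
\begin{equation}\label{eq:w}
 r+3\le w<r(r+1)
 \qquad\text{and}\qquad
 w\ge(r+1)t.
\end{equation}
By Lemma~\ref{lem:lines}(i), the lines through $u$ split $W$ into
$t+1$ \emph{classes}, possibly empty, each of size at most $r+1$. It
follows from \eqref{eq:w} that $1\le t\le r-1$. Let $A$ be a largest
class and put $k=|A|$.

A line missing $u$ meets each class at most once. Allowing for $-u$,
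it has at most $t+2\le r+1$ points, so it is short. Let $b$ be the
number of lines missing $u$, and let $\lambda$ be the number of long
lines. Then there are $b+(t+1-\lambda)$ short lines. Since
$|V(a)|\le w+2$, Lemma~\ref{lem:lines}(ii) yields
\begin{equation}\label{eq:b}
 b\le w+1-t+\lambda.
\end{equation}
Moreover $\lambda\le t$, because the center dominating $a+2u$ is a
short line through $u$. We contradict \eqref{eq:b} by counting lines
that meet $A$.

\smallskip
\emph{Case 1: $t=1$.}
The second class has $\ell=w-k\ge2$ points, and each is joined to at
least $k-1$ points of $A$. The joining lines miss $u$ and are all
different. Hence $\ell(k-1)\le b\le k+\ell+1$, that is,
\[
 (k-2)(\ell-1)\le3.
\]
But $k\ge w/2\ge4$, so the two factors are positive integers with sum
$w-3\ge5$. Their product is at least $4$, a contradiction.

\smallskip
\emph{Case 2: $2\le t\le r-1$.}
Since $r\ge5$, we have
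\begin{equation}\label{eq:concave}
 t(r+1-t)\ge2(r-1)>r+2.
\end{equation}
Choose $p\in A$ lying on the fewest lines that miss $u$, say on $d$ of
them. Each line missing $u$ meets $A$ at most once, so $kd\le b$. The
$d$ lines through $p$ cover $W\setminus(A\cup\{-p\})$, and each
contains at most $t$ points of $W\setminus A$. Thus
\begin{equation}\label{eq:d}
 td\ge w-k-1.
\end{equation}
By \eqref{eq:w} and \eqref{eq:concave}, the right-hand side is at
least $(r+1)t-(r+2)>t^2$. Hence $d-1\ge t$. Also
$k\ge w/(t+1)\ge(r+1)t/(t+1)$, which shows that $k>t$ and $k\ge4$.

Now \eqref{eq:b} and \eqref{eq:d} give $kd\le b\le td+k+2-t+\lambda$,
and therefore
\[
 t(k-t)\le(d-1)(k-t)\le\lambda+2.
\]
If $\lambda=0$, this is impossible because $t(k-t)\ge k-1\ge3$. If
$\lambda\ge1$, then $k=r+1$, and it is impossible by
\eqref{eq:concave} because $\lambda\le t<r$.
\end{proof}

\subsection{Proofs of the theorems}

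\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Proposition~\ref{prop:small} if $n\le r+1$, and
Proposition~\ref{prop:large} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ZZ}]
For $r\le4$, the left-hand side of \eqref{eq:ZZ} is at most $15<2n$.
So $r\ge5$. Since \eqref{eq:ZZ} implies $r^2+r\ge2n$,
Theorem~\ref{thm:main} applies. The assertion about perfect codes
follows from the observation after Definition~\ref{def:covering}.
\end{proof}

\begin{remark}\label{rem:asymptotic}
The second main theorem of \cite{ZZ} excludes complete coverings when
$n\ge3$, $r\ge r_0(\varepsilon)$, and
$r^2+(2/\mathrm e-\varepsilon)r\ge2n$, for any $\varepsilon>0$. Our
method gives it with $r_0=9$. As $2/\mathrm e<1$,
Theorem~\ref{thm:main} leaves only $n\in\{3,4\}$.

In these dimensions, with $r\ge9$, some center $z$ has all coordinates
at least $2$; let $z_1$ be the smallest. The vector
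$(0,z_2-2,\ldots,z_n-2)$ has weight at least
$\frac{n-1}n(2r+1-2n)\ge r-1$, so it dominates some $a\in S^n(r-1)$.
As before, $m$ points lie off $z$, now with $1\le m\le n-1$, and
\eqref{eq:union} holds. All lines are short, and $z$ dominates every
$a+2e_i$. Each other line thus dominates $a+2p$ for a point $p$ off
$z$, so there are at most $m$ other lines. Taking $j=1$ in
\eqref{eq:union} gives $m=n-1\ge2$. Taking $j=2$ gives $2n-3\le n-1$,
which is false.
\end{remark}

\section{Conclusion and Further Remarks}\label{sec:conclusion}

The theorem of Zhang and Zhou follows from the fact that none of the
geometries attached to a complete covering has more short lines than
points. The hypothesis $r^2+r\ge2n$ is used only to ensure that the
point found by Lemma~\ref{lem:average} lies on at most $r$ lines. In
much larger dimensions, long lines may avoid this point, and
Lemma~\ref{lem:lines}(ii) places no restriction on their number.
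Whether complete coverings can be excluded when $r$ is of smaller
order than $\sqrt n$, as asked in \cite{ZZ}, is not decided here.

\end{document}
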